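\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbf C}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathbf B}
\newcommand{\cF}{\mathcal F}
\newcommand{\rL}{\mathrm L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Split inclusions and actions of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether the split property of an inclusion of factors can be made equivariant under a compact quantum group. For every $q<1$ close enough to $1$, we construct an $\SU_q(2)$-equivariant split inclusion of type III factors with no invariant intermediate type I factor. This inclusion does not even factor, by equivariant normal completely positive maps, through an algebra generated by an increasing net of invariant atomic subalgebras. We then show that a compact quantum group is of Kac type if and only if every equivariant split inclusion factors equivariantly through an inner action on a type I factor, if and only if every equivariant nuclear map is equivariantly nuclear.
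\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $N\subset M$ be any inclusion of factors. Following \cite{DL84}, we say that it is \emph{split} if there is a type I factor $F$ with $N\subset F\subset M$. Doplicher and Longo proved that a standard vector for a split inclusion selects a canonical such $F$. This factor is therefore invariant under every symmetry of the inclusion that fixes the vector. Their theorem provides covariant local implementations of gauge symmetries and underlies the operator algebraic Noether theorem \cite{BDL86}.

We study the corresponding problem for a compact quantum group $\G$. Suppose that $\G$ acts on $M$, that $N$ is invariant and that $N\subset M$ is split. Can the inclusion be split equivariantly? The classical construction does not apply, because the relative commutant $N'\cap M$ need not be invariant.

Equivariant injectivity for quantum groups is developed in \cite{DRH23,DCDR24}. In particular, De Commer and De Ro \cite{DCDR24} found nonamenable actions of amenable discrete quantum groups, so averaging can fail outside the Kac case. Our problem is whether it can still fail when an intermediate type I factor is given. We are not aware of an earlier answer.

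The case of $\SU_q(2)$ with $q$ close to $1$ is the most rigid one. By De Commer and Yamashita \cite{DCY15}, ergodic actions of $\SU_q(2)$ are described by weighted graphs of norm at most $q+q^{-1}$. No graph has norm strictly between $2$ and $\|E_{10}\|=2.0065\ldots$, so in this range ergodic actions satisfy the same multiplicity bounds as for $\SU(2)$. Our first result shows that equivariant splitting nevertheless fails there.

Call an action on a von Neumann algebra $F$ \emph{approximately atomic} if $F$ is generated by an increasing net of invariant von Neumann subalgebras whose fixed point algebras are atomic. This covers all ergodic actions and all product type actions. By \cite{To59}, it also covers all actions on type I factors. We abbreviate unital completely positive to ucp.

\begin{letterthm}\label{thmA}
Let $0<q<1$ satisfy $q+q^{-1}<\|E_{10}\|$, for instance $0.93\leq q<1$. There exist a type $\mathrm{III}$ factor $M$ with separable predual, an action of $\SU_q(2)$ on $M$ and an invariant type $\mathrm{III}$ subfactor $N\subset M$ with the following properties.
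\begin{itemize}
\item[(i)] The inclusion $N\subset M$ is split.
\item[(ii)] The inclusion map is not a composition $N\to F\to M$ of equivariant normal ucp maps with $F$ approximately atomic.
\end{itemize}
In particular, no intermediate type $\mathrm I$ factor is invariant.
\end{letterthm}

The proof compares the dimension $n$ of a representation with its quantum dimension $d$. We use Vaes' actions \cite{Va05} on Shlyakhtenko's free Araki--Woods factors \cite{Sh97}, and we dilate the second quantization of a scalar $\theta\in(0,1)$. The dilation is split as soon as $\theta$ is small in terms of $n$. An equivariant factorization forces $\theta$ to be small in terms of $d$. For representations of high spin, there is room between the two conditions.

Split inclusions were obtained from trace estimates on full Fock spaces in \cite{DLR01}. The ratio $n/d$ was used by Krajczok and Wasilewski \cite{KW22} to prove that certain algebras of class functions give quasi-split inclusions. Our obstruction is a graph norm estimate in the spirit of Popa's work on $\mathrm W^*$-representations \cite{Po21}.

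\subsection*{A characterization of Kac type}

A unitary representation $U$ of $\G$ on a Hilbert space $K$ defines the \emph{inner} action $\Ad_U(x)=U(x\otimes1)U^*$ on $\B(K)$. We say that a normal ucp map is \emph{split} if it factors through some $\B(K)$ by normal ucp maps. It is \emph{$\G$-split} if these maps can be chosen equivariant for an inner action on $\B(K)$. Likewise, a ucp map between $\G$-$\mathrm C^*$-algebras is \emph{$\G$-nuclear} if it is a point-norm limit of maps that factor, by equivariant ucp maps, through inner actions on matrix algebras.

\begin{letterthm}\label{thmB}
Let $\G$ be any compact quantum group. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\G$ is of Kac type.
\item[(ii)] Every equivariant split map between $\G$-von Neumann algebras is $\G$-split.
\item[(iii)] Every equivariant split inclusion of type $\mathrm{III}$ factors with separable predual is $\G$-split.
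\item[(iv)] Every equivariant nuclear ucp map between unital $\G$-$\mathrm C^*$-algebras is $\G$-nuclear.
\end{itemize}
\end{letterthm}

No coamenability assumption is made. Thus (ii)--(iv) hold for $\mathrm O_n^+$ and for duals of arbitrary discrete groups, and they fail for every nontrivial $q$-deformation of a compact semisimple Lie group. Theorem \ref{thmB} also shows that the phenomenon in Theorem \ref{thmA} cannot occur at $q=1$. It does not imply Theorem \ref{thmA}, because $\SU_q(2)$ has actions on type I factors that are not inner, and even ergodic ones \cite{DC10}.

\subsection*{Open question}

The range of $q$ in Theorem \ref{thmA} corresponds to the Jones indices in $(4,\|E_{10}\|^2)$. Popa's conjectures \cite{Po21} predict that no irreducible hyperfinite subfactor has its index in this interval, whereas every index in $[16,\infty)$ does occur \cite{HL26}. The factors in Theorem \ref{thmA} are not injective, and our results do not decide Popa's conjectures. They suggest the following problem.

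\begin{question}
Does Theorem \ref{thmA} hold for every $0<q<1$? In the range of Theorem \ref{thmA}, can an inclusion satisfying (ii) have an invariant intermediate \emph{injective} factor?
\end{question}

\section{Preliminaries}

Inner products are linear in the first variable.

\subsection{Compact quantum groups}

We refer to \cite[Chapter 1]{NT13}. We write $\rL^\infty(\G)$, $\Delta$, $h$ and $S$ for the von Neumann algebra, the comultiplication, the Haar state and the antipode of $\G$. All representations are unitary.

Every finite dimensional representation $u$ has a canonical positive invertible matrix $\rho_u$. These matrices are compatible with direct sums and tensor products, and $T\rho_u=\rho_vT$ for all $T\in\Hom(u,v)$. Moreover,
\begin{equation}\label{eq:trace}
\Tr(T\rho_u)=\Tr(T\rho_u^{-1})\qquad\text{for all }T\in\End(u).
\end{equation}
We always choose a basis in which $\rho_u=\operatorname{diag}(\rho_1,\dots,\rho_n)$. The conjugate representation is then
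$$\bar u=(\rho_i^{1/2}u_{ij}^*\rho_j^{-1/2})_{i,j},\qquad \rho_{\bar u}=\operatorname{diag}(\rho_1^{-1},\dots,\rho_n^{-1}).$$
We write $n_u=n$ for the dimension and $d_u=\sum_j\rho_j=\sum_j\rho_j^{-1}$ for the quantum dimension. We have $d_u\geq n_u$, with equality if and only if $\rho_u=1$.

The quantum group $\G$ is of \emph{Kac type} if $\rho_u=1$ for all $u$. In that case $h$ is a trace and $S$ extends to an involutive $h$-preserving $*$-antiautomorphism of $\rL^\infty(\G)$. Otherwise, tensor powers show that $d_u/n_u$ is unbounded.

\subsection{Actions and multiplets}

An action on a von Neumann algebra $F$ is an injective normal unital $*$-homomorphism $\alpha:F\to F\ovt\rL^\infty(\G)$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. Its fixed point algebra is denoted by $F^\G$. A \emph{$u$-multiplet} is a tuple $x=(x_1,\dots,x_n)$ in $F$ such that
$$\alpha(x_j)=\sum_i x_i\otimes u_{ij}.$$
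This holds if and only if $(\rho_j^{-1/2}x_j^*)_j$ is a $\bar u$-multiplet. For $u$-multiplets $x$ and $y$, unitarity of $\bar u$ gives $\sum_j\rho_j^{-1}x_j^*y_j\in F^\G$.

The entries of all multiplets span a weakly dense $*$-subalgebra, called the \emph{algebraic core}. A $\G$-$\mathrm C^*$-algebra is defined in the same way, using the reduced $\mathrm C^*$-algebra of $\G$ and requiring the algebraic core to be norm dense. A linear map is \emph{equivariant} if it sends $u$-multiplets to $u$-multiplets for every $u$, that is, if it intertwines the actions on the algebraic core.

\begin{lem}\label{lem:weights}
Let $\omega$ be any invariant state and $x$ any $u$-multiplet. Then
$$\sum_j\rho_j\,\omega(x_j^*x_j)=\sum_j\rho_j^{-1}\omega(x_j^*x_j).$$
\end{lem}

\begin{proof}
By invariance, the matrix $T=(\omega(x_i^*x_j))_{i,j}$ satisfies $u^*(T\otimes1)u=T\otimes1$. Hence $T\in\End(u)$, and \eqref{eq:trace} applies.
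\end{proof}

\subsection{Free Araki--Woods factors}\label{sec:faw}

Fix a finite dimensional representation $u$ and an integer $m\geq1$. Put $n=n_u$ and $d=d_u$. Let $H$ be the space of the representation $(u\oplus\bar u)^{\oplus m}$. It has an orthonormal basis $e_j^r,f_j^r$, where $1\leq j\leq n$ and $1\leq r\leq m$. The vectors $e_j^r$ span the copies of $u$, and the vectors $f_j^r$ span those of $\bar u$.

Let $\cF=\bigoplus_{k\geq0}H^{\otimes k}$ be the full Fock space. Denote its vacuum by $\Omega$, its left creation operators by $\ell(\xi)$, and the projection onto $H^{\otimes k}$ by $P_k$. Define
$$c_j^r=\ell(e_j^r)+\rho_j^{1/2}\ell(f_j^r)^*.$$
Let $A$ be the unital $\mathrm C^*$-algebra generated by these operators. Put $N=A''$ and $\varphi=\langle\,\cdot\,\Omega,\Omega\rangle$. We use the following standard facts (see \cite{Sh97,HR11}).
\begin{itemize}
\item The algebra $N$ is a factor, of type III when $\rho_u\neq1$, and $\Omega$ is cyclic and separating.
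\item The modular operator $\nabla$ acts on tensors letter by letter, with $\nabla e_j^r=\rho_je_j^r$ and $\nabla f_j^r=\rho_j^{-1}f_j^r$. The modular conjugation $J$ reverses tensors and exchanges $e_j^r$ with $f_j^r$.
\item For $\xi\in H^{\otimes k}$, the unique element of $N$ sending $\Omega$ to $\xi$ is a $*$-polynomial in the $c_j^r$, called a \emph{Wick polynomial} of degree $k$. It is a linear combination of products of $a$ creation operators followed by $k-a$ annihilation operators, where $0\leq a\leq k$.
\item For $0<\theta<1$, there is a normal ucp map $\Phi_\theta:N\to N$ that multiplies Wick polynomials of degree $k$ by $\theta^k$.
\end{itemize}

Let $W$ be the representation of $\G$ on $\cF$ obtained from the tensor powers of $H$. For the action $\Ad_W$, the tuple $(\ell(e_j^r))_j$ is a $u$-multiplet and $(\ell(f_j^r))_j$ is a $\bar u$-multiplet. So $c^r=(c_j^r)_j$ is a $u$-multiplet. As in \cite{Va05}, the action restricts to $A$ and $N$ and preserves $\varphi$. The maps $\Phi_\theta$ are equivariant.

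On $H^{\otimes k}$, the operator $\nabla$ is the canonical matrix $\rho$ of that representation. If $x$ is a $u$-multiplet in $N$, then the map sending the $j$th basis vector to $P_kx_j\Omega$ is an intertwiner. It follows that $\nabla x_j\Omega=\rho_jx_j\Omega$, and so $\varphi(x_jx_j^*)=\rho_j\varphi(x_j^*x_j)$. By Lemma \ref{lem:weights}, we can define a Hilbert norm on the $u$-multiplets of $N$ by
\begin{equation}\label{eq:twonorm}
\|x\|_2^2=\sum_j\varphi(x_jx_j^*)=\sum_j\rho_j^{-1}\varphi(x_j^*x_j).
\end{equation}
In particular, $\|c^r\|_2^2=d$.

\begin{lem}\label{lem:norm}
Put $\kappa=\sqrt d+\sqrt m$. The $n\times m$ operator matrices $[\rho_j^{-1/2}c_j^r]_{j,r}$ and $[(c_j^r)^*]_{j,r}$ have norm at most $\kappa$.
\end{lem}

\begin{proof}
The first matrix is $X+Y$, where $X=[\rho_j^{-1/2}\ell(e_j^r)]$ and $Y=[\ell(f_j^r)^*]$. We have $X^*X=d1$ and $YY^*=m1$. For the second matrix, the same identities hold with $X=[\rho_j^{1/2}\ell(f_j^r)]$ and $Y=[\ell(e_j^r)^*]$.
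\end{proof}

\section{Split inclusions of free Araki--Woods factors}

We keep the notation of Subsection \ref{sec:faw} and assume that $\rho_u\neq1$. The estimates in this section involve the dimension $n$ but not the quantum dimension $d$.

\begin{prop}\label{prop:split}
Assume that $2nm\theta^2<1$. There exist a type $\mathrm{III}$ factor $M$ with separable predual, an action of $\G$ on $M$, an equivariant normal embedding $\pi:N\to M$ and an equivariant normal ucp map $\Psi:M\to N$ such that $\Psi\circ\pi=\Phi_\theta$ and $\pi(N)\subset M$ is split.
\end{prop}

\begin{proof}
Let $\widetilde\cF$ be the Fock space of $H\oplus H$, with its representation $\widetilde W$ of $\G$. The first copy of $H$ gives a normal equivariant embedding $\iota:N\to\B(\widetilde\cF)$. Let $V:\cF\to\widetilde\cF$ be the isometry induced by
$$H\ni\xi\mapsto(\theta\xi,\sqrt{1-\theta^2}\,\xi).$$
It intertwines $W$ and $\widetilde W$, and $\ell(\xi,0)^*V=\theta V\ell(\xi)^*$. Checking on Wick polynomials, we obtain $V^*\iota(x)V=\Phi_\theta(x)$ for all $x\in N$.

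Let $\mathcal H$ be the closed span of $\iota(N)V\cF$. It is a subrepresentation of $\widetilde W$. Put $\pi(x)=\iota(x)|_{\mathcal H}$ and
$$M=(\pi(N)\cup VNV^*)''\subset\B(\mathcal H).$$
The algebra $M$ is generated by entries of multiplets, so it is invariant under $\Ad_{\widetilde W}$.

Since $\Phi_\theta$ takes its values in $N$, the formula $\pi'(y)\pi(x)V\xi=\pi(x)Vy\xi$ defines a normal representation $\pi'$ of $N'$ on $\mathcal H$. Its range commutes with $M$. Conversely, every $T\in M'$ commutes with $VV^*$ and satisfies $V^*TV\in N'$, whence $T=\pi'(V^*TV)$. Therefore $M'=\pi'(N')$, and $M$ is a type III factor. The map $\Psi(T)=V^*TV$ sends $M$ into $N$, is equivariant, and satisfies $\Psi\circ\pi=\Phi_\theta$.

It remains to prove the split property. Let $\mathcal B$ be the orthonormal basis of $\cF$ consisting of the words in the $e_j^r$ and $f_j^r$. For $\xi\in\mathcal B$, write $|\xi|$ for its length and $\nabla\xi=\lambda_\xi\xi$. The vector $V\Omega$ is cyclic for the representation $\pi\cdot\pi'$ of $N\odot N'$. Its state is
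$$\omega(x\otimes y)=\langle\Phi_\theta(x)\Omega,y^*\Omega\rangle
=\sum_{\xi\in\mathcal B}\theta^{|\xi|}\langle x\Omega,\xi\rangle\langle y\xi,\Omega\rangle.$$
The identities $\nabla^{1/2}x\Omega=Jx^*\Omega$ and $\nabla^{-1/2}y^*\Omega=Jy\Omega$ give
$$\langle x\Omega,\xi\rangle=\lambda_\xi^{-1/2}\langle xJ\xi,\Omega\rangle,
\qquad
\langle y\xi,\Omega\rangle=\lambda_\xi^{1/2}\langle y\Omega,J\xi\rangle.$$
We use the first formula when $\lambda_\xi>1$ and the second when $\lambda_\xi\leq1$. This yields
$$\omega(x\otimes y)=\langle(x\otimes y)\zeta_1,\Omega\otimes\Omega\rangle+\langle(x\otimes y)(\Omega\otimes\Omega),\zeta_2\rangle,$$
where
$$\zeta_1=\sum_{\lambda_\xi>1}\theta^{|\xi|}\lambda_\xi^{-1/2}J\xi\otimes\xi,
\qquad
\zeta_2=\sum_{\lambda_\xi\leq1}\theta^{|\xi|}\lambda_\xi^{1/2}\xi\otimes J\xi.$$
Both series converge in $\cF\otimes\cF$, because $\sum_\xi\theta^{2|\xi|}=\sum_k(2nm\theta^2)^k<\infty$.

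Hence $\omega$ extends to a normal state on $N\ovt N'$, and $\pi\cdot\pi'$ extends to a normal representation of this type III factor. All nonzero normal representations of a type III factor on separable Hilbert spaces are unitarily equivalent. We may thus identify $\mathcal H$ with $\cF\otimes\cF$ so that $\pi(N)=N\otimes1$ and $M'=1\otimes N'$. Then $\B(\cF)\otimes1$ is an intermediate type I factor.
\end{proof}

\begin{prop}\label{prop:nuclear}
Assume that $8nm\theta^2<1$. Then $\Phi_\theta:A\to A$ is nuclear.
\end{prop}

\begin{proof}
For $x\in N$, let $Q_k(x)\in A$ be the Wick polynomial with $Q_k(x)\Omega=P_kx\Omega$. The map $Q_k$ is normal and has finite rank. Its norm grows at most linearly in $k$ \cite{HR11}, as we now recall.

A $*$-polynomial $x$ is a finite sum $\sum_{a,b}T_{a,b}\otimes1$. Here $T_{a,b}:H^{\otimes b}\to H^{\otimes a}$, and $T_{a,b}\otimes1$ acts on the first $b$ letters of a word and vanishes on shorter words. We have $Q_k(x)=\sum_{a+b=k}T_{a,b}\otimes1$ and
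$$T_{a,b}=P_axP_b-(P_{a-1}xP_{b-1})\otimes1_H,$$
where the last term is absent if $ab=0$. So $\|Q_k(x)\|\leq2(k+1)\|x\|$. By Kaplansky's density theorem, this holds for all $x\in N$.

It follows that $\Phi_{1/2}=\sum_k2^{-k}Q_k$ converges in norm. Hence $\Phi_{1/2}$ maps $N$ into $A$, and it sends bounded weakly convergent nets to norm convergent nets.

By Proposition \ref{prop:split}, we can write $\Phi_{2\theta}=\psi\circ\phi$ with normal ucp maps $\phi:N\to\B(\cF)$ and $\psi:\B(\cF)\to N$. Choose ucp maps $\gamma_i$ on $\B(\cF)$ that factor through matrix algebras and converge to the identity pointwise weakly. Then $\Phi_{1/2}\circ\psi\circ\gamma_i\circ\phi$ takes its values in $A$ and converges to $\Phi_\theta$ pointwise in norm.
\end{proof}

\section{Factorization through approximately atomic actions}

\subsection{A graph norm estimate}

Let $F$ be any $\G$-von Neumann algebra such that $F^\G$ is atomic. Let $(z_a)_a$ be the minimal central projections of $F^\G$, and choose a minimal projection $p_a\leq z_a$ of $F^\G$ for each $a$. The $u$-multiplets with entries in $p_aFp_b$ form a vector space, with inner product
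$$\langle t,s\rangle p_b=\sum_j\rho_j^{-1}s_j^*t_j.$$
Denote its dimension by $\Gamma_u(a,b)$, and regard $\Gamma_u$ as a matrix acting on $\ell^2$. In the next result, $N$ and $\kappa$ are as in Subsection \ref{sec:faw}.

\begin{prop}\label{prop:graph}
Let $\psi:F\to N$ be any equivariant normal ucp map. Let $x^1,\dots,x^m$ be $u$-multiplets in $F$ with $\|[\rho_j^{-1/2}x_j^r]_{j,r}\|\leq\kappa$. Then
\begin{equation}\label{eq:graph}
\Big|\sum_{r,j}\rho_j\langle\psi(x_j^r)\Omega,e_j^r\rangle\Big|\leq\kappa^2\|\Gamma_u\|.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\|\Gamma_u\|<\infty$. For each $a$, choose partial isometries $(v_\mu)_{\mu\in I_a}$ in $F^\G$ with $v_\mu^*v_\mu=p_a$ and $\sum_{\mu\in I_a}v_\mu v_\mu^*=z_a$. Since $\psi$ is normal, we may replace $x_j^r$ by $px_j^rp$, where $p$ is a finite sum of the projections $v_\mu v_\mu^*$.

Let $\mathcal E(a,b)$ be an orthonormal basis of the $u$-multiplets in $p_aFp_b$. We then have a finite expansion with scalar coefficients
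\begin{equation}\label{eq:expansion}
x_j^r=\sum_{a,b}\ \sum_{t\in\mathcal E(a,b)}\ \sum_{\mu\in I_a,\,\nu\in I_b}k^t_{\mu,(r,\nu)}\,v_\mu t_jv_\nu^*.
\end{equation}

We first show that every matrix $k^t$ has norm at most $\kappa$. Fix $b$ and a finitely supported family of scalars $\lambda=(\lambda_{r,\nu})$ with $\nu\in I_b$. Put $y_r=\sum_\nu\lambda_{r,\nu}v_\nu$ and $w_j=\sum_rx_j^ry_r$. Then $\sum_ry_r^*y_r=\|\lambda\|^2p_b$, and therefore
$$\sum_a\sum_{t\in\mathcal E(a,b)}\|k^t\lambda\|^2p_b=\sum_j\rho_j^{-1}w_j^*w_j\leq\kappa^2\|\lambda\|^2p_b.$$
This proves that $\|k^t\|\leq\kappa$.

The Stinespring space $F\otimes_\psi\cF$ carries commuting representations of $F$ and $N'$, which we omit from the notation. The vector $\eta=1\otimes\Omega$ satisfies
$$\langle x\eta,y\eta\rangle=\langle\psi(x)\Omega,y\Omega\rangle\qquad(x\in F,\ y\in N').$$
Put $g_j^r=J(c_j^r)^*J\in N'$. We have $g_j^r\Omega=\rho_j^{1/2}e_j^r$, and $\|[g_j^r]_{j,r}\|\leq\kappa$ by Lemma \ref{lem:norm}. The sum in \eqref{eq:graph} equals $\sum_{r,j}\langle\rho_j^{1/2}x_j^r\eta,g_j^r\eta\rangle$. By \eqref{eq:expansion}, the contribution of a given $t\in\mathcal E(a,b)$ is
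$$C_t=\sum_{\nu\in I_b}\sum_j\Big\langle\rho_j^{1/2}t_jv_\nu^*\eta,\ \sum_rg_j^r\zeta_{r,\nu}\Big\rangle,
\qquad
\zeta_{r,\nu}=\sum_{\mu\in I_a}\overline{k^t_{\mu,(r,\nu)}}\,v_\mu^*\eta.$$

Consider the invariant state $\omega=\varphi\circ\psi$. Applying Lemma \ref{lem:weights} to the multiplets $(t_jv_\nu^*)_j$, we get
$$\sum_{\nu,j}\rho_j\|t_jv_\nu^*\eta\|^2=\sum_{\nu,j}\rho_j^{-1}\omega(v_\nu t_j^*t_jv_\nu^*)=\omega(z_b).$$
On the other hand,
$$\sum_{\nu,j}\Big\|\sum_rg_j^r\zeta_{r,\nu}\Big\|^2\leq\kappa^2\sum_{r,\nu}\|\zeta_{r,\nu}\|^2\leq\kappa^4\sum_{\mu\in I_a}\|v_\mu^*\eta\|^2=\kappa^4\omega(z_a).$$
The Cauchy--Schwarz inequality gives $|C_t|\leq\kappa^2\omega(z_a)^{1/2}\omega(z_b)^{1/2}$. Since $\sum_a\omega(z_a)=1$, we conclude that
$$\sum_t|C_t|\leq\kappa^2\sum_{a,b}\Gamma_u(a,b)\,\omega(z_a)^{1/2}\omega(z_b)^{1/2}\leq\kappa^2\|\Gamma_u\|.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

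Let $(u_k)_{k\geq0}$ be the irreducible representations of $\SU_q(2)$. They are self-conjugate, and $u_1\otimes u_k\cong u_{k-1}\oplus u_{k+1}$ for $k\geq1$. Their dimensions are
$$n_{u_k}=k+1,\qquad d_{u_k}=q^{-k}+q^{-k+2}+\dots+q^k.$$
For ergodic actions, the next lemma follows from \cite{DCY15}. We recall the argument in the form that we need.

\begin{lem}\label{lem:multiplicity}
Assume that $q+q^{-1}<\|E_{10}\|$. For every action of $\SU_q(2)$ with atomic fixed point algebra, we have $\|\Gamma_{u_k}\|\leq k+1$ for all $k$.
\end{lem}

\begin{proof}
Let $\alpha$ be such an action on $F$. Form the $\mathrm C^*$-category whose objects are the finite dimensional representations, and whose morphisms from $v$ to $w$ are the elements $T\in\B(H_v,H_w)\otimes F$ with
$$w_{13}(\id\otimes\alpha)(T)v_{13}^*=T\otimes1.$$
Complete it under subobjects and finite direct sums. Tensoring on the left makes it a module category over the representations of $\SU_q(2)$. The projections $p_a$ are pairwise nonisomorphic simple objects, and $\Gamma_w(a,b)=\dim\Hom(w\otimes p_b,p_a)$.

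Let $s$ be a simple object. Let $R\in\Hom(1,\bar w\otimes w)$ be part of a standard solution of the conjugate equations, so that $\|R\|^2=d_w$. These equations imply that
$$\|T\|\leq d_w\,(R^*\otimes1)(1\otimes T)(R\otimes1)$$
for every positive $T\in\End(w\otimes s)$, where the right hand side is a scalar. Applying this to projections shows that $w\otimes s$ is a direct sum of at most $d_w^2$ simple objects.

For simple objects $s$ and $t$, put $\Lambda_w(t,s)=\dim\Hom(t,w\otimes s)$. We claim that $\Lambda_w(t,s)\leq d_w$. The Frobenius map
$$T\mapsto T^\vee=(1\otimes T^*)(R\otimes1)$$
is an antilinear bijection from $\Hom(t,w\otimes s)$ onto $\Hom(s,\bar w\otimes t)$. Its inverse is the Frobenius map for $\bar w$. Choose an orthonormal basis $(T_i)$ such that the $T_i^\vee$ are orthogonal. Since $\sum_iT_iT_i^*\leq1$, we have $\sum_i\|T_i^\vee\|^2\leq d_w$. The same argument for the normalized vectors $T_i^\vee$ gives $\sum_i\|T_i^\vee\|^{-2}\leq d_w$. The claim follows from the Cauchy--Schwarz inequality.

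The matrix $\Lambda=\Lambda_{u_1}$ is symmetric and has bounded row sums. By the claim, $\Lambda^{2l}(s,s)\leq(q+q^{-1})^{2l}$ for all $s$ and $l$. Hence $\|\Lambda\|\leq q+q^{-1}$.

A finite matrix with nonnegative integer entries has norm either at most $2$ or at least $\|E_{10}\|$ (see \cite{CDG82} and \cite[Appendix I]{GHJ89}). Applying this to the finite submatrices of $\Lambda$, we obtain $\|\Lambda\|\leq2$. By the fusion rules, $\Lambda_{u_k}=C_k(\Lambda)$, where $C_k$ is the polynomial with $C_k(2\cos t)=\sin((k+1)t)/\sin t$. Thus $\|\Lambda_{u_k}\|\leq k+1$. Finally, $\Gamma_{u_k}$ is a corner of $\Lambda_{u_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $u=u_k$ with $k$ so large that $d>288n^3$. Put
$$m=\lceil d\rceil,\qquad\theta=\frac1{3\sqrt{nm}}.$$
Let $M$, $\pi$ and $\Psi$ be given by Proposition \ref{prop:split}, and identify $N$ with $\pi(N)$. Then (i) holds.

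Assume by contradiction that $\pi=\psi_0\circ\phi$, where $\phi:N\to F$ and $\psi_0:F\to M$ are equivariant normal ucp maps and $F$ is approximately atomic. Put $\psi=\Psi\circ\psi_0$ and $x_j^r=\phi(c_j^r)$. Then $\psi(x_j^r)=\theta c_j^r$, so that
\begin{equation}\label{eq:value}
\sum_{r,j}\rho_j\langle\psi(x_j^r)\Omega,e_j^r\rangle=\theta md.
\end{equation}

Let $(F_i)$ be an increasing net of invariant subalgebras that generates $F$ and has atomic fixed point algebras. By Lemma \ref{lem:norm}, the $m\times n$ matrix $X=[\rho_j^{-1/2}(x_j^r)^*]_{r,j}$ has norm at most $\kappa$. Its rows are $\bar u$-multiplets. Kaplansky's density theorem gives a net of matrices over $\bigcup_iF_i$, of norm at most $\kappa$, that converges weakly to $X$.

Denote the action on $F$ by $\alpha$. The map
$$T\mapsto(\id\otimes\id\otimes h)\big((\id\otimes\alpha)(T)\,\bar u_{13}^*\big)$$
is a normal contractive projection onto the matrices whose rows are $\bar u$-multiplets. It preserves the matrices over each $F_i$. We may therefore assume that the rows of the approximating matrices are $\bar u$-multiplets.

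Apply Proposition \ref{prop:graph} and Lemma \ref{lem:multiplicity} to their adjoints and pass to the limit. By \eqref{eq:value}, we obtain
$$\theta md\leq\kappa^2n\leq4mn.$$
However, $m\leq2d$ gives $\theta d\geq\sqrt{d/(18n)}>4n$. This contradiction proves (ii).
\end{proof}

\section{Compact quantum groups of Kac type}

\subsection{An obstruction for inner actions}

For a general $\G$, we cannot expect $d$ to dominate $n^3$. For inner actions there is another estimate, which only requires $d/n$ to be large. It is an equivariant form of the row and column decomposition of generalized circular elements used in \cite{PS02}. We take $m=1$ in Subsection \ref{sec:faw} and drop the index $r$.

\begin{prop}\label{prop:inner}
Let $U$ be any representation of $\G$ on $K$. Let $\phi:A\to\B(K)$ and $\psi:\B(K)\to N$ be ucp maps that are equivariant for $\Ad_U$. Then $\|(\psi\phi(c_j))_j\|_2\leq2$.
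\end{prop}

\begin{proof}
Let $\mathcal T\supset A$ be the $\mathrm C^*$-algebra generated by the creation operators, with the action $\alpha=\Ad_W$. We first extend $\phi$ equivariantly to $\mathcal T$ by the usual averaging argument (compare \cite{DRH23}).

By Arveson's theorem, $\phi$ has a ucp extension $\phi'$ to $\mathcal T$. For $t\in\mathcal T$, put
$$Z(t)=U^*(\phi'\otimes\id)(\alpha(t))U,\qquad\widetilde\phi(t)=(\id\otimes h)(Z(t)).$$
The map $\widetilde\phi$ is ucp and extends $\phi$. Since $(\id\otimes\Delta)(U)=U_{12}U_{13}$, we have
\begin{align*}
(\widetilde\phi\otimes\id)\alpha(t)&=(\id\otimes h\otimes\id)\big(U_{13}(\id\otimes\Delta)(Z(t))U_{13}^*\big)\\
&=U(\widetilde\phi(t)\otimes1)U^*.
\end{align*}
So $\widetilde\phi$ is equivariant.

Put $x_j=\psi\widetilde\phi(\ell(e_j))$ and $y_j=\rho_j^{1/2}\psi\widetilde\phi(\ell(f_j)^*)$. These are $u$-multiplets in $N$ with $x_j+y_j=\psi\phi(c_j)$. We have $\sum_j\ell(e_j)\ell(e_j)^*\leq1$ and $\sum_j\ell(f_j)\ell(f_j)^*\leq1$. The Schwarz inequality therefore gives
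$$\sum_jx_jx_j^*\leq1,\qquad\sum_j\rho_j^{-1}y_j^*y_j\leq1.$$
By the two expressions in \eqref{eq:twonorm}, $\|x\|_2\leq1$ and $\|y\|_2\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

In the Kac case, a factorization can be averaged directly. Let $(C,\alpha)$ and $(B,\beta)$ be unital $\G$-algebras. Let $\phi:C\to\B(K)$ be ucp, and let $v=\sum_s\xi_s\otimes v_s$ be a bounded column over $B$, where $(\xi_s)$ is an orthonormal basis of $K$. Put
$$\Theta(x)=v^*(\phi(x)\otimes1)v.$$
We consider two settings. In the first, $C$ and $B$ are von Neumann algebras and $\phi$ is normal. In the second, they are $\mathrm C^*$-algebras, $K$ is finite dimensional, and every $v_s$ lies in the algebraic core.

\begin{lem}\label{lem:average}
Assume that $\G$ is of Kac type. There exist an inner action on some $\B(\widetilde K)$, an equivariant ucp map $\widetilde\phi:C\to\B(\widetilde K)$ and an equivariant completely positive map $\widetilde\psi:\B(\widetilde K)\to B$ such that
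\begin{equation}\label{eq:average}
\widetilde\psi\widetilde\phi(x_j)=\sum_i(\id\otimes h)\big(\beta(\Theta(x_i))(1\otimes u_{ji}^*)\big)
\end{equation}
for every $u$ and every $u$-multiplet $x$ in $C$. In the first setting both maps are normal. In the second, $\widetilde K$ is finite dimensional.
\end{lem}

\begin{proof}
Let $\widehat1\in\rL^2(\G)$ be the canonical vector. Let $\widehat S$ be the selfadjoint unitary $\widehat y\mapsto\widehat{S(y)}$. For $y\in\rL^\infty(\G)$, the operator $\widehat Sy\widehat S$ is right multiplication by $S(y)$.

Put $\widetilde K=K\otimes\rL^2(\G)$. Let $\G$ act on the second factor by the regular representation, which implements $\Delta$. Then $\widetilde\phi=(\phi\otimes\id)\alpha$ is equivariant.

Define a column $\widetilde v$ over $B$, indexed by $\widetilde K$, whose component at $\xi_s$ is $(1\otimes\widehat S)\beta(v_s)(1\otimes\widehat1)$. Put $\widetilde\psi(T)=\widetilde v^*(T\otimes1)\widetilde v$. Since left and right multiplications commute, for $T\in\B(K)$ and $y\in\rL^\infty(\G)$ we have
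$$\widetilde\psi(T\otimes y)=(\id\otimes h)\big(\beta(v^*(T\otimes1)v)(1\otimes S(y))\big).$$
This proves \eqref{eq:average}, because $S(u_{ij})=u_{ji}^*$.

To check that $\widetilde\psi$ is equivariant, use the orthonormal basis $\xi_s\otimes\sqrt{n_w}\,\widehat w_{kl}$, with $w$ irreducible. For fixed $s$, $w$ and $k$, these vectors span a copy of $w$. The corresponding entries of $\widetilde v$ are
$$b_l=\sqrt{n_w}\,(\id\otimes h)\big((1\otimes w_{lk})\beta(v_s)\big).$$
The identity $1\otimes w_{lk}=\sum_p(w_{pl}^*\otimes1)\Delta(w_{pk})$ and invariance of $h$ give $\beta(b_l)=\sum_pb_p\otimes w_{pl}^*$. Consider a second such copy, of type $w'$ and with entries $b'_{l'}$. The map $\widetilde\psi$ sends the matrix unit $e_{l,l'}$ between the two copies to $b_l^*b'_{l'}$, and
$$\beta(b_l^*b'_{l'})=\sum_{p,p'}b_p^*b'_{p'}\otimes w_{pl}(w'_{p'l'})^*.$$
This is the transformation rule of $e_{l,l'}$ under the inner action. Hence $\widetilde\psi$ is equivariant.

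In the second setting, $\widetilde v$ has only finitely many nonzero entries. We then compress to a finite dimensional invariant subspace of $\widetilde K$ that supports them.
\end{proof}

If we substitute an equivariant map $\Phi$ for $\Theta$ in the right hand side of \eqref{eq:average}, we obtain
\begin{equation}\label{eq:fixed}
\sum_{i,k}\Phi(x_k)h(u_{ki}u_{ji}^*)=\Phi(x_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
$(\mathrm i)\Rightarrow(\mathrm{ii})$ Let $\Phi=\psi\circ\phi:C\to B$ be equivariant, with normal ucp maps factoring through $\B(K)$. After amplifying $K$, the normal Stinespring theorem for Hilbert modules gives $\psi(T)=v^*(T\otimes1)v$ for a column $v$ over $B$. Apply Lemma \ref{lem:average} with $\Theta=\Phi$. By \eqref{eq:fixed} and normality, $\widetilde\psi\circ\widetilde\phi=\Phi$. In particular $\widetilde\psi$ is unital, and $\Phi$ is $\G$-split.

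$(\mathrm{ii})\Rightarrow(\mathrm{iii})$ This is immediate.

$(\mathrm i)\Rightarrow(\mathrm{iv})$ Let $\Phi:C\to B$ be equivariant and nuclear. Fix finitely many multiplets, including the unit. Approximate $\Phi$ on their entries by a ucp map that factors through a matrix algebra. Such a map has the form $v^*(\phi(\cdot)\otimes1)v$ with $v$ a finite column. After a small perturbation, the entries of $v$ lie in the algebraic core.

By \eqref{eq:average} and \eqref{eq:fixed}, the map $\widetilde\psi\circ\widetilde\phi$ is then as close to $\Phi$ as we wish on the chosen multiplets. The element $b=\widetilde\psi(1)$ is fixed and close to $1$. Replacing $\widetilde\psi$ by $b^{-1/2}\widetilde\psi(\cdot)b^{-1/2}$ makes it unital. Since the algebraic core of $C$ is dense, $\Phi$ is $\G$-nuclear.

$(\mathrm{iii})\Rightarrow(\mathrm i)$ and $(\mathrm{iv})\Rightarrow(\mathrm i)$ Assume that $\G$ is not of Kac type. Choose $u$ with $d>36n$, and put $m=1$ and $\theta=1/(3\sqrt n)$. Then
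$$\|(\Phi_\theta(c_j))_j\|_2=\theta\sqrt d>2.$$
By Proposition \ref{prop:inner}, $\Phi_\theta:A\to A$ is not a point-norm limit of equivariant ucp factorizations through inner actions. It is nuclear by Proposition \ref{prop:nuclear}, so (iv) fails.

Finally, let $\pi(N)\subset M$ be the split inclusion of Proposition \ref{prop:split}. If it were $\G$-split, then composing with $\Psi$ would give an equivariant factorization of $\Phi_\theta$ through an inner action. Thus (iii) fails as well.
\end{proof}

\end{document}
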